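# Slabs form a ball: a short proof of the structure theorem for scatter halfspace depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paindaveine and Van Bever established the basic theory of scatter halfspace depth: semicontinuity, convexity and compactness of depth regions, existence of a deepest matrix, and uniform consistency. We give a one-page proof by writing the depth as an infimum of values of a single function on the closed unit ball. No Vapnik–Chervonenkis theory or Riemannian geometry is needed. We show that their continuity clause is false as stated and prove a corrected version. We also give short proofs of the remaining theorems of their paper.

## 1. The theorem and its history

Let $X$ have law $P$ on $\mathbb R^k$. Let $T$ be any location functional, that is, any map $P\mapsto T_P\in\mathbb R^k$, and put $Y=X-T_P$. Write $\mathcal P_k$ for the symmetric positive definite $k\times k$ matrices, with the usual semidefinite order. The *scatter halfspace depth* of $\Sigma\in\mathcal P_k$ is

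$$
D(\Sigma)=\inf_{\|u\|=1}\min\Big\{\Pr\big(|u'Y|\le\sqrt{u'\Sigma u}\big),\ \Pr\big(|u'Y|\ge\sqrt{u'\Sigma u}\big)\Big\}. \tag{1}
$$

Set

$$
R(\alpha)=\{\Sigma\in\mathcal P_k:D(\Sigma)\ge\alpha\},\qquad s=\sup_{\|u\|=1}\Pr(u'Y=0),\qquad \alpha_0=\min(s,1-s).
$$

The law $P$ is *smooth* if every affine hyperplane is $P$-null. It is *smooth at $T_P$* if $s=0$.

Two metrics are used on $\mathcal P_k$: the Frobenius metric and the geodesic metric

$$d_g(A,C)=\|\log(A^{-1/2}CA^{-1/2})\|_F .$$

They define the same topology. Indeed, $d_g(A,C_n)\to0$ says that all eigenvalues of $A^{-1/2}C_nA^{-1/2}$ tend to $1$, which is equivalent to $C_n\to A$. So every topological assertion below holds for both metrics.

The paper [1] does not label a single main theorem. Its central results, on general distributions, are collected in the following statement. Numbers in parentheses refer to the arXiv version of [1].

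**Theorem 1.** *For every $P$ and $T$:*

**(a)** *$D$ is upper semicontinuous and quasi-concave. Hence every $R(\alpha)$ is convex and closed in $\mathcal P_k$.* (Theorems 3.1(i,ii), 3.3, 4.1(i,ii).)

**(b)** *For $\alpha>0$, $R(\alpha)$ is Frobenius bounded. For $\alpha>\alpha_0$ it is compact, hence geodesically bounded, and it is empty if also $s\ge1/2$.* (Theorems 3.2, 4.2.)

**(c)** *If $R(\alpha_0)\ne\emptyset$, in particular if $P$ is smooth at $T_P$, then $D$ attains its maximum on $\mathcal P_k$. More generally, $D$ attains its maximum on every closed subset of $\mathcal P_k$ that meets $R(\alpha_0)$.* (Theorem 4.3.)

**(d)** *Suppose that $P$ is smooth, $P_n\to P$ weakly, and $T_{P_n}\to T_P$. Then the depth $D_n$ of $P_n$ converges to $D$ uniformly on $\mathcal P_k$. In particular, this holds almost surely for the empirical measures of an i.i.d. sample from a smooth $P$, provided $T_{P_n}\to T_P$ almost surely.* (Theorem 2.2.)

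**(e)** *If $P$ is smooth, then $D$ is continuous.* (Theorems 3.1(iii), 4.1(iii), corrected.)

Parts (a)–(d) have the full strength of the originals, and (c) and (d) are more general. In [1], part (e) is asserted assuming only smoothness at $T_P$. Section 3 shows that this assertion is false.

### Previous work

The depth originates with Zhang [2] and Chen, Gao and Ren [3]. The proofs in [1] run as follows.

- Consistency uses the Vapnik–Chervonenkis property of unions and intersections of halfspaces, and the resulting uniform law of large numbers. It also needs three lemmas: a comparison inequality, a uniform limit for thin slabs, and a translation estimate split into three ranges of slab widths (Lemmas B.2–B.4).
- Compactness and existence use the thin-slab lemma, tail estimates, completeness of $(\mathcal P_k,d_g)$, and total boundedness of geodesic balls (Lemma B.6).

Section 9 of [1] notes that existence is easier if singular maximizers are allowed, but that does not give (c).

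Later, Nagy computed the depth for $K$-symmetric laws [4] and related it to location depth [5]. Bočinec and Nagy [6] determine the deepest matrix for $\alpha$-symmetric laws, and refer to [1] for the general existence theorem. I know of no earlier proof of Theorem 1 that is simpler than the one in [1].

### What is new

The contribution is the proof, together with the correction. We parametrize all centred slabs by the closed unit ball, including those of width zero and infinity. Exploding matrices then approach the centre of the ball, and imploding matrices approach its boundary. One application of the portmanteau theorem on this compact set replaces all the ingredients listed above.

Proving semicontinuity of a depth from closed sets is standard; see [7] and [1, Theorem 3.1]. Passing from weak to uniform convergence is also a classical idea; see [8], and [9] for location depth. No result from [1]–[9] is used here.

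Our only probabilistic inputs are the strong law of large numbers and two textbook facts about convergence in law [10, Chapter 2]. Both are already used in [1].

- **Slutsky and continuous mapping.** If $Y_n\Rightarrow Y$, the nonrandom vectors $c_n$ tend to $c$, and $g$ is continuous, then $g(Y_n,c_n)\Rightarrow g(Y,c)$.
- **Portmanteau.** If $Z_n\Rightarrow Z$ and $F$ is closed, then $\limsup\Pr(Z_n\in F)\le\Pr(Z\in F)$. If also $\Pr(Z\in\partial F)=0$, then $\Pr(Z_n\in F)\to\Pr(Z\in F)$.

## 2. Proof of Theorem 1

Let $B$ be the closed unit ball of $\mathbb R^k$. For $w\in B$ define

$$
Z_w=|w'Y|+\|w\|-1,\qquad p(w)=\Pr(Z_w\le0),\qquad q(w)=\Pr(Z_w\ge0),
$$

and let $f=\min(p,q)$. If $w=u/(1+r)$ with $\|u\|=1$ and $r\ge0$, then $Z_w=(|u'Y|-r)/(1+r)$. Therefore

$$
D(\Sigma)=\inf_{\|u\|=1}f\big(w_\Sigma(u)\big),\qquad\text{where } w_\Sigma(u)=\frac{u}{1+\sqrt{u'\Sigma u}}. \tag{2}
$$

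At the centre $Z_0=-1$, and on the unit sphere $Z_u=|u'Y|$. So

$$
f(0)=0,\qquad\text{and}\qquad f\le p\le s\ \text{ on the unit sphere.} \tag{3}
$$

**Lemma.** *Let $Y_n\Rightarrow Y$, and define $p_n,q_n,f_n$ from $Y_n$. If $w_n\to w$ in $B$, then $\limsup f_n(w_n)\le f(w)$. If $P$ is smooth, then $f_n(w_n)\to f(w)$. The same statements hold for $p$ and $q$.*

*Proof.* We have $|w_n'Y_n|+\|w_n\|-1\Rightarrow Z_w$. Apply the portmanteau theorem to $(-\infty,0]$ and $[0,\infty)$. The event $Z_w=0$ confines $X$ to at most two hyperplanes, so it is null when $P$ is smooth. ∎

Taking $Y_n=Y$ shows that $p$, $q$ and $f$ are upper semicontinuous on $B$, and continuous if $P$ is smooth.

**(a)** By (2), $D$ is an infimum of upper semicontinuous functions. Each probability in (1) is a monotone function of the linear form $\Sigma\mapsto u'\Sigma u$, so it is quasi-concave. Both properties are preserved by infima.

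**(b)** The set $\{f\ge\alpha\}\subset B$ is compact. By (2), it contains $w_\Sigma(u)$ for every $\Sigma\in R(\alpha)$ and every unit vector $u$. By (3), it misses the centre if $\alpha>0$, and it also misses the sphere if $\alpha>s$. Being compact, it stays at some distance $\delta>0$ from the centre in the first case, and from both centre and sphere in the second. Since $\sqrt{u'\Sigma u}=1/\|w_\Sigma(u)\|-1$, all $\Sigma\in R(\alpha)$ satisfy

$$
\Sigma\le\delta^{-2}I\quad\text{if }\alpha>0,\qquad\qquad \delta^2I\le\Sigma\le\delta^{-2}I\quad\text{if }\alpha>s .
$$

The first bound gives Frobenius boundedness. The second places the closed set $R(\alpha)$ in a compact subset of $\mathcal P_k$, which settles the case $s<1/2$. Finally, (1) gives

$$
D(\Sigma)\le\inf_{\|u\|=1}\Pr(u'Y\ne0)=1-s. \tag{4}
$$

So if $s\ge1/2$, then $R(\alpha)$ is empty for $\alpha>\alpha_0=1-s$.

**(c)** Let $F$ be closed in $\mathcal P_k$ and meet $R(\alpha_0)$. If $D\le\alpha_0$ on $F$, any point of $F\cap R(\alpha_0)$ is a maximizer. Otherwise $F\cap R(\alpha)$ is nonempty for some $\alpha>\alpha_0$. This set is compact by (b), so the upper semicontinuous function $D$ attains a maximum on it. That is also its maximum on $F$.

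**(d)** Let $X_n$ have law $P_n$, so that $Y_n=X_n-T_{P_n}\Rightarrow Y$. By (2),

$$\sup_{\mathcal P_k}|D_n-D|\le\sup_B|f_n-f|.$$

If the right side did not tend to zero, then along a subsequence we would have $|f_n(w_n)-f(w_n)|\ge\varepsilon>0$ with $w_n\to w\in B$. But by the Lemma both terms tend to $f(w)$.

For empirical measures, the strong law shows that almost surely the empirical distribution functions converge to that of $P$ at all points of $\mathbb Q^k$. By monotonicity they then converge at all its continuity points. Thus $P_n\to P$ weakly almost surely, and the preceding argument applies to almost every sample path.

**(e)** The function $f$ is continuous on $B$, hence uniformly continuous. If $\Sigma_n\to\Sigma$, then $w_{\Sigma_n}\to w_\Sigma$ uniformly on the sphere. By (2), $D(\Sigma_n)\to D(\Sigma)$. ∎

This completes the proof of Theorem 1. It does not depend on anything below.

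## 3. Smoothness at the centre does not give continuity

Let $P$ be uniform on the eight unit segments in $\mathbb R^2$ obtained from $\{1\}\times[0,1]$ and $[1,2]\times\{1\}$ by changing signs of coordinates. Take $T_P=0$, as symmetry forces for any affine-equivariant $T$. A line through $0$ meets each segment in at most one point, so $P$ is smooth at $T_P$.

First, $D(I)\ge1/4$. By symmetry it suffices to consider unit vectors $u$ with $u_1,u_2\ge0$. Then $|u'x|\le1$ on the two segments $\pm(\{1\}\times[-1,0])$. Also $|u'x|\ge u_1+u_2\ge1$ on the two segments $\pm([1,2]\times\{1\})$.

Second, $|X_1|\ge1\ge|X_2|$ almost surely. Taking coordinate vectors in (1) shows that $D(\Sigma)=0$ unless $\Sigma_{11}\ge1\ge\Sigma_{22}$. In particular,

$$D\big(c\operatorname{diag}(1,1+\varepsilon)\big)=0\qquad\text{for all }c,\varepsilon>0.$$

So $D$ is discontinuous at $I$, and so is the shape depth defined in the next section. This refutes part (iii) of Theorems 3.1, 4.1 and 7.4 of [1]. The dominated convergence step in [1] needs the boundary hyperplanes of a slab to be null, and those hyperplanes do not pass through $T_P$.

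## 4. Shape depth

Let $S:\mathcal P_k\to(0,\infty)$ be monotone and homogeneous of degree one, with $S(I)=1$. It is continuous, because $(1-\varepsilon)\Sigma\le C\le(1+\varepsilon)\Sigma$ for all $C$ near $\Sigma$. Put $\rho(\Sigma)=\Sigma/S(\Sigma)$. The *shape depth* is the restriction to $\{V:S(V)=1\}$ of

$$H(V)=\sup_{c>0}D(cV).$$

Its regions are $R^{\rm sh}(\alpha)=\{V:S(V)=1,\ H(V)\ge\alpha\}$.

**Corollary 2.**

1. *The supremum defining $H(V)$ is attained if some $cV$ lies in $R(\alpha_0)$.* (Theorem 7.1.)
2. *For $\alpha>\alpha_0$, $R^{\rm sh}(\alpha)$ is compact, hence bounded in both metrics. It is empty if also $s\ge1/2$.* (Theorem 7.5.)
3. *If $R^{\rm sh}(\alpha_0)\ne\emptyset$, a deepest shape exists.* (Theorem 7.6.)
4. *Under the hypotheses of Theorem 1(d), the shape depths converge uniformly.* (Theorem 7.3.)
5. *$H$ is upper semicontinuous everywhere, so all its regions are closed. It is continuous if $P$ is smooth.* (Theorem 7.4, with (i,ii) strengthened and (iii) corrected.)

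*Proof.* For item 1, apply Theorem 1(c) to the ray $\{cV:c>0\}$, which is closed in $\mathcal P_k$. It follows that $R^{\rm sh}(\alpha)=\rho(R(\alpha))$ for $\alpha>\alpha_0$, and this gives item 2.

For item 3, note that $\sup H=\sup D$. If this value is $\alpha_0$, any point of $R^{\rm sh}(\alpha_0)$ is deepest. Otherwise apply $\rho$ to a maximizer of $D$. Item 4 follows from $\sup|H_n-H|\le\sup|D_n-D|$.

For item 5, let $V_n\to V$ and $\beta=\limsup H(V_n)$. We may assume $\beta>0$. Along a subsequence, choose $c_n$ with $D(c_nV_n)\to\beta$. By Theorem 1(b) the $c_n$ are bounded, so we may assume $c_n\to c\ge0$. If $c>0$, then $H(V)\ge D(cV)\ge\beta$.

Suppose $c=0$. For every $\tau>0$ we eventually have $c_nV_n\le\tau V$, so $p(w_{\tau V}(u))\ge\beta$ for all $u$. Given $\varepsilon>0$, the compact set $\{p\ge s+\varepsilon\}$ misses the sphere. For small $\tau$ it therefore contains none of the points $w_{\tau V}(u)$. At these points, by (4),

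$$q\ge1-p>1-s-\varepsilon\ge\beta-\varepsilon.$$

Hence $H(V)\ge D(\tau V)\ge\beta-\varepsilon$, which proves upper semicontinuity. If $P$ is smooth, $H$ is a supremum of continuous functions, so it is also lower semicontinuous. ∎

## 5. The remaining theorems of [1]

**Invariance (Theorems 2.1, 7.2).** The probabilities in (1) do not change when $u$ is rescaled. If $T$ is affine-equivariant, an affine map with invertible linear part $A$ replaces $Y$ by $AY$. The substitution $u\mapsto A'u$ shows that the new depth of $A\Sigma A'$ equals $D(\Sigma)$. Taking suprema along rays gives the same for $H$.

**A formula.** Suppose that for some norm $N$ and real random variable $\xi$, each $u'Y$ has the law of $N(u)\xi$. This is the type of symmetry studied in [4]. Let $K$ be the unit ball of the dual norm, so that $N(u)=\max_{x\in K}x'u$. Put

$$a(\Sigma)=\max_{N(u)\le1}u'\Sigma u,\qquad b(\Sigma)=\max_{x\in K}x'\Sigma^{-1}x.$$

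Cauchy–Schwarz gives $\max_{u\neq0}(x'u)^2/(u'\Sigma u)=x'\Sigma^{-1}x$. Maximizing over $x\in K$ shows that $\min_{N(u)=1}u'\Sigma u=1/b(\Sigma)$. Hence

$$
D(\Sigma)=\min\big\{\Pr(\xi^2\le1/b(\Sigma)),\ \Pr(\xi^2\ge a(\Sigma))\big\}. \tag{5}
$$

In the next two models, the equivariance assumed in [1] makes $T_P$ the centre of symmetry.

**Independent Cauchy coordinates (Theorem 4.4).** Here $N$ is the $\ell_1$ norm, $K=[-1,1]^k$, and $\xi$ is standard Cauchy. A convex function on a polytope is maximized at a vertex, so

$$
a=\max_i\Sigma_{ii},\qquad b=\max_{e\in\{\pm1\}^k}e'\Sigma^{-1}e,\qquad D(\Sigma)=\frac2\pi\arctan\frac1{\sqrt{\max(a,b)}}.
$$

Replace both maxima by averages, as in the classical computation of the Banach–Mazur distance between $\ell_1^k$ and $\ell_2^k$. This gives

$$ab\ge k^{-1}(\operatorname{tr}\Sigma)(\operatorname{tr}\Sigma^{-1})\ge k.$$

The last step is Cauchy–Schwarz on the eigenvalues, and it is strict unless $\Sigma=cI$. In that case $a=c$ and $b=k/c$. So the unique deepest matrix is $\sqrt k\,I$, with depth $\frac2\pi\arctan(k^{-1/4})$.

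**Elliptical laws (Theorems 5.1, 7.7).** Here $N(u)=\sqrt{u'\Sigma_0u}$, so $1/b$ and $a$ are the extreme eigenvalues of $\Sigma_0^{-1}\Sigma$. The function

$$m(z)=\min\{\Pr(\xi^2\le z),\Pr(\xi^2\ge z)\},\qquad z>0,$$

is quasi-concave. In [1], $\Sigma_0$ is normalized so that $1$ is the midpoint of the interval $J$ of maximizers of $m$. By (5),

$$D(\Sigma)=\min_{z\in[1/b,\,a]}m(z)\le m(1)=D(\Sigma_0),$$

with equality exactly when $[1/b,a]\subset J$. So $\Sigma_0$ is a deepest scatter matrix and $\rho(\Sigma_0)$ is a deepest shape.

If $J=\{1\}$, then $\Sigma_0$ is the only deepest scatter matrix. If moreover $V$ is not proportional to $\Sigma_0$, then $\kappa=\sqrt{a(cV)b(cV)}$ exceeds $1$ and does not depend on $c$. For each $c$, either $a(cV)\ge\kappa$ or $1/b(cV)\le1/\kappa$. By quasi-concavity of $m$,

$$H(V)\le\max\{m(\kappa),m(1/\kappa)\}<m(1).$$

So the deepest shape is unique as well.

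**Quasi-concavity along paths (Theorems 5.2, 6.1, 6.2, 7.8–7.10).** The linear, geodesic and harmonic paths from $A$ to $C$ are

$$M_t(A,C)=A^{1/2}\varphi_t(A^{-1/2}CA^{-1/2})A^{1/2},\qquad 0\le t\le1,$$

where $\varphi_t(z)$ is $1-t+tz$, $z^t$ and $(1-t+t/z)^{-1}$, respectively. In each case the scalar inequality of means gives

$$M_t\le(1-t)A+tC,\qquad M_t^{-1}\le(1-t)A^{-1}+tC^{-1}.$$

So along each path, $a$ and $b$ are at most the larger of their endpoint values. Whenever (5) applies, $D$ is therefore quasi-concave along all three paths. This gives Theorem 5.2.

Inversion exchanges linear and harmonic paths. Hence the concentration depth $\Gamma\mapsto D(\Gamma^{-1})$ is quasi-concave whenever (5) applies, which gives Theorem 6.1. By Theorem 1(a), it is harmonically quasi-concave for every $P$, which is Theorem 6.2.

Finally, for $c,d>0$, the matrix $M_t(A,C)$ is a positive multiple of $M_{t'}(cA,dC)$. In the three cases, take $(1-t',t')$ proportional to $((1-t)/c,\,t/d)$, $(1-t,\,t)$ and $((1-t)c,\,td)$, respectively. If $D$ is quasi-concave along paths of a given type, then

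$$H(M_t(A,C))\ge\min\{D(cA),D(dC)\}.$$

Taking the supremum over $c$ and $d$ shows that $H$ is quasi-concave along those paths too. This gives Theorems 7.8–7.10. In each case the corresponding convexity of the regions follows by taking upper level sets.

## References

1. D. Paindaveine and G. Van Bever, Halfspace depths for scatter, concentration and shape matrices, *Ann. Statist.* 46 (2018), 3276–3307; arXiv:1704.06160.
2. J. Zhang, Some extensions of Tukey's depth function, *J. Multivariate Anal.* 82 (2002), 134–165.
3. M. Chen, C. Gao and Z. Ren, Robust covariance and scatter matrix estimation under Huber's contamination model, *Ann. Statist.* 46 (2018), 1932–1960.
4. S. Nagy, Scatter halfspace depth for $K$-symmetric distributions, *Statist. Probab. Lett.* 149 (2019), 171–177.
5. S. Nagy, Scatter halfspace depth: Geometric insights, *Appl. Math.* 65 (2020), 287–298.
6. F. Bočinec and S. Nagy, Location and scatter halfspace median under $\alpha$-symmetric distributions, *J. Nonparametr. Stat.*, doi:10.1080/10485252.2025.2600417; arXiv:2512.07634.
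7. D. L. Donoho and M. Gasko, Breakdown properties of location estimates based on halfspace depth and projected outlyingness, *Ann. Statist.* 20 (1992), 1803–1827.
8. R. Ranga Rao, Relations between weak and uniform convergence of measures with applications, *Ann. Math. Statist.* 33 (1962), 659–680.
9. I. Mizera and M. Volauf, Continuity of halfspace depth contours and maximum depth estimators: diagnostics of depth-related methods, *J. Multivariate Anal.* 83 (2002), 365–388.
10. A. W. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.
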